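\documentclass[reqno,centertags,10pt]{amsart}
\usepackage{amssymb}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\AC}{\mathrm{AC}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The matrix-valued Borg theorem]{The matrix-valued Borg theorem
without high-energy asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
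We give a short proof of the theorem of Clark, Gesztesy, Holden, and
Levitan that a reflectionless matrix-valued Schr\"odinger operator with
spectrum $[E_0,\infty)$ has potential $E_0I_m$. It rests on Fatou's theorem
for bounded harmonic functions and on the Riccati equation at two values of
the spectral parameter. No high-energy asymptotics, trace formula, or
inverse spectral theorem is used, and the potential need only be locally
integrable. The periodic case is derived as well.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The purpose of this note is to reduce the matrix version of Borg's
uniqueness theorem to Fatou's theorem and a few lines of linear algebra.
Borg \cite{Bo46} showed that if $q\in L^2_{\loc}(\bbR)$ is real and periodic
and $-d^2/dx^2+q$ has spectrum $[E_0,\infty)$, then $q=E_0$ a.e. Clark,
Gesztesy, Holden, and Levitan \cite{CGHL00} extended this to self-adjoint
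operators
\begin{equation}
H=-I_m\frac{d^2}{dx^2}+Q \quad\text{in } L^2(\bbR)^m, \qquad
Q=Q^*\in\AC_{\loc}(\bbR)^{m\times m}, \label{1.1}
\end{equation}
in the limit point case at $\pm\infty$. Let $g(z,x)$ be the diagonal
Green's matrix of $H$, and let $\pi\Xi(\lambda,x)$ be the boundary value of
$\Im(\ln g(z,x))$ at $\lambda\in\bbR$. Their main result
\cite[Theorem~4.4]{CGHL00} states that the conditions
\begin{align}
&\sigma(H)=[E_0,\infty), \label{1.2}\\
&\text{for each } x\in\bbR,\quad \Xi(\lambda,x)=\tfrac12 I_m
\text{ for a.e. } \lambda\in\sigma_{\ess}(H) \label{1.3}
\end{align}
imply
\begin{equation}
Q(x)=E_0I_m, \quad x\in\bbR. \label{1.4}
\end{equation}
Here the reflectionless condition \eqref{1.3} takes the place of
periodicity.

In \cite{CGHL00}, \eqref{1.4} is read off from a trace formula. The
difficulty lies in the high-energy expansion of the Weyl--Titchmarsh
matrices $M_\pm(z,x)$ behind that formula, which is the subject of a
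separate paper \cite{CG01}. Belokolos, Gesztesy, Makarov, and Sakhnovich
\cite[Theorem~1.5]{BGMS03} later obtained the theorem for locally integrable
$Q$, along with its one-gap analog. The tools they set out again include the
asymptotics of \cite{CG01}, together with exponential Herglotz
representations, Riccati identities from \cite{GS03}, and inverse spectral
theory. For periodic $Q$ there are also the proofs of Despr\'es \cite{De95},
by Floquet analysis, and of Chelkak and Korotyaev \cite{CK06}, by conformal
mappings and trace identities.

Our argument has two steps. Put $\kappa=(E_0-z)^{1/2}$. Conditions
\eqref{1.2} and \eqref{1.3} make the boundary values of the bounded harmonic
function $\Im(\ln g+(\ln\kappa)I_m)$ vanish, whence
\begin{equation}
M_\pm(z,x)=S(z,x)\mp\kappa A(x) \label{1.5}
\end{equation}
for some $S(z,x)$ and some $A(x)>0$ independent of $z$. This step is
standard, and we prove it directly. It leaves $A(x)$ undetermined, and the
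usual way to identify such a factor is to let $z\to i\infty$, which requires
at least the leading asymptotics of $M_\pm$. Our observation is that even
this is unnecessary. The difference of the Riccati equations for $M_+$ and
$M_-$ reads
\begin{equation}
AS+SA=-A', \label{1.6}
\end{equation}
so $S$ is independent of $z$ as well. Their sum, taken at two values of
$z$, then forces $A=I_m$, and $S=0$ and \eqref{1.4} follow at once. Thus the
asymptotic analysis drops out, and no estimate is put in its place. What is
new here is this argument, not the statements proved. Remark~\ref{r4.3}
describes its antecedents.

Section~\ref{s2} recalls the basic properties of $M_\pm$ and $g$.
Section~\ref{s3} defines $\Xi$ and proves \eqref{1.5}. Section~\ref{s4}
contains the proof of \eqref{1.4}, followed by an independent short proof
that periodic operators of uniform spectral multiplicity $2m$ satisfy
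\eqref{1.3}.

\section{Weyl--Titchmarsh Matrices}\label{s2}

We write $\bbC_+$ for the open upper half-plane and a prime for $d/dx$. For
a complex square matrix $T$ we put $\Im T=(T-T^*)/(2i)$, and $T>0$ means
that $T$ is self-adjoint and positive definite.

\begin{hypothesis}\label{h2.1}
Let $m\in\bbN$ and $Q=Q^*\in L^1_{\loc}(\bbR)^{m\times m}$. Assume the limit
point case at $\pm\infty$: for $z\in\bbC\setminus\bbR$ and either sign, the
$\bbC^m$-valued solutions of
\begin{equation}
-\psi''+Q\psi=z\psi \label{2.1}
\end{equation}
that are square integrable near $\pm\infty$ form a space of dimension $m$.
\end{hypothesis}

Let $\psi_\pm(z,\dott)$ be $m\times m$ matrices whose columns are bases of
these two spaces. The operator $Hf=-f''+Qf$ is self-adjoint on
\[
\dom(H)=\{f\in L^2(\bbR)^m \mid f,f'\in\AC_{\loc}(\bbR)^m,\
-f''+Qf\in L^2(\bbR)^m\}.
\]
From Weyl--Titchmarsh theory we need only the classical description of its
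resolvent.

\begin{theorem}[\cite{HS81}, \cite{HS83}, \cite{HS86}; see also
{\cite[Sect.~2]{GKM02}}]\label{t2.2}
Assume Hypothesis~\ref{h2.1} and let $x\in\bbR$.\\
$(i)$ For $z\in\bbC_+$ the matrices $\psi_\pm(z,x)$ are invertible, and
\begin{equation}
M_\pm(z,x)=\psi_\pm'(z,x)\psi_\pm(z,x)^{-1} \label{2.2}
\end{equation}
are analytic in $z$ with $\pm\Im M_\pm(z,x)>0$.\\
$(ii)$ For $z\in\bbC\setminus\sigma(H)$ the resolvent $(H-z)^{-1}$ has an
integral kernel $G(z,x,y)$, continuous in $(x,y)$ and analytic in $z$. Its
diagonal $g(z,x)=G(z,x,x)$ satisfies
\begin{equation}
g(z,x)=\big(M_-(z,x)-M_+(z,x)\big)^{-1}, \quad z\in\bbC_+. \label{2.3}
\end{equation}
\end{theorem}

By \eqref{2.2}, $M_\pm(z,\dott)$ are locally absolutely continuous.
Differentiating and using \eqref{2.1} gives, for each $z\in\bbC_+$, the
Riccati equations
\begin{equation}
M_\pm'(z,x)+M_\pm(z,x)^2=Q(x)-zI_m \quad\text{for a.e. } x\in\bbR.
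\label{2.4}
\end{equation}
Every invertible matrix $T$ satisfies
\begin{equation}
\Im(-T^{-1})=T^{-1}(\Im T)(T^{-1})^*. \label{2.5}
\end{equation}
Taking $T=M_+-M_-$ shows that $\Im g(z,x)>0$ for $z\in\bbC_+$.

\section{Diagonal Green's Matrices}\label{s3}

Let $\ln$ denote the principal logarithm, which is analytic on the set of
matrices with no eigenvalue in $(-\infty,0]$ and is given there by
\begin{equation}
\ln T=\int_0^\infty dt\,\big((1+t)^{-1}I_m-(T+tI_m)^{-1}\big). \label{3.1}
\end{equation}
If $\Im T>0$, the eigenvalues of $T$ lie in $\bbC_+$, and \eqref{2.5} and
\eqref{3.1} give $\Im(\ln T)\ge0$. The same applies to $-T^{-1}$, whose
logarithm is $i\pi I_m-\ln T$. Hence
\begin{equation}
0\le\Im(\ln T)\le\pi I_m \quad\text{whenever } \Im T>0. \label{3.2}
\end{equation}

Fatou's theorem states that a bounded harmonic function on $\bbC_+$ has
normal limits a.e.\ on $\bbR$ and is the Poisson integral of these limits
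(see \cite[Ch.~I]{Ga81}). By \eqref{3.2} it applies to the entries of
$\Im(\ln g(\dott,x))$, and one defines
\begin{equation}
\Xi(\lambda,x)=\frac1\pi\lim_{\varepsilon\downarrow0}
\Im\big(\ln g(\lambda+i\varepsilon,x)\big)
\quad\text{for a.e. } \lambda\in\bbR. \label{3.3}
\end{equation}
Given $E_0\in\bbR$, we put
\begin{equation}
\kappa(z)=(E_0-z)^{1/2}, \quad -\pi/2<\arg\kappa(z)<0, \quad z\in\bbC_+.
\label{3.4}
\end{equation}

\begin{theorem}\label{t3.1}
Assume Hypothesis~\ref{h2.1} and $\sigma(H)\subseteq[E_0,\infty)$. Let
$x\in\bbR$ and suppose that $\Xi(\lambda,x)=\frac12I_m$ for a.e.\
$\lambda>E_0$. Then there is a matrix $A(x)>0$ such that
\begin{equation}
M_-(z,x)-M_+(z,x)=2\kappa(z)A(x) \quad\text{for all } z\in\bbC_+.
\label{3.5}
\end{equation}
\end{theorem}

\begin{proof}
For $\lambda<E_0$ the operator $(H-\lambda)^{-1}$ is nonnegative and has a
continuous kernel, so $g(\lambda,x)\ge0$. The function $\det g(\dott,x)$ is
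analytic on $\bbC\setminus[E_0,\infty)$ and nonzero on $\bbC_+$, so its
zeros are isolated. Thus $g(\lambda,x)>0$, and hence $\Xi(\lambda,x)=0$, for
a.e.\ $\lambda<E_0$.

Now consider the analytic function
\[
F(z)=\ln g(z,x)+(\ln\kappa(z))I_m, \quad z\in\bbC_+.
\]
By \eqref{3.2} and \eqref{3.4}, $\Im F$ is bounded. The normal limit of
$\arg\kappa$ is $0$ on $(-\infty,E_0)$ and $-\pi/2$ on $(E_0,\infty)$, so
that of $\Im F$ is $0$ a.e.\ on $\bbR$. By Fatou's theorem, $\Im F=0$. Being
analytic and self-adjoint, $F$ is a constant $C=C^*$. Therefore
$\kappa(z)g(z,x)=e^C$, and \eqref{2.3} gives \eqref{3.5} with
$A(x)=\frac12e^{-C}$.
\end{proof}

Theorem~\ref{t3.1} is the simplest instance of the exponential
representation of Herglotz functions; see \cite{AD56} and, for matrices,
\cite{GT00}. The systematic use of $\Xi$ in scalar inverse problems is due
to Gesztesy and Simon \cite{GS96}.

\section{Borg-Type Theorems}\label{s4}

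The scalar case suggests why \eqref{3.5} should suffice. For $m=1$ one has
the classical identity
\begin{equation}
-2gg''+(g')^2+4(Q-z)g^2=1. \label{4.1}
\end{equation}
If $g(z,x)=c(x)/\kappa(z)$ with $c>0$, it becomes
\[
-2cc''+(c')^2+4(Q-E_0)c^2=(E_0-z)(1-4c^2).
\]
The left side does not depend on $z$, so $c=\frac12$, and then $Q=E_0$. The
derivation of \eqref{4.1} uses commutativity, so for matrices we work with
\eqref{2.4} instead.

\begin{definition}[\cite{CGHL00}]\label{d4.1}
Under Hypothesis~\ref{h2.1}, $Q$ is \emph{reflectionless} if, for every
$x\in\bbR$, one has $\Xi(\lambda,x)=\frac12I_m$ for a.e.\
$\lambda\in\sigma_{\ess}(H)$.
\end{definition}

\begin{theorem}\label{t4.2}
Assume Hypothesis~\ref{h2.1}. If $Q$ is reflectionless and
$\sigma(H)=[E_0,\infty)$, then
\begin{equation}
Q(x)=E_0I_m \quad\text{for a.e. } x\in\bbR. \label{4.2}
\end{equation}
If $Q$ is continuous, in particular if $Q\in\AC_{\loc}(\bbR)^{m\times m}$,
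then \eqref{4.2} holds for every $x\in\bbR$.
\end{theorem}

\begin{proof}
Since $\sigma(H)$ has no isolated points, $\sigma_{\ess}(H)=[E_0,\infty)$,
and Theorem~\ref{t3.1} applies at every $x$. With $S=\frac12(M_-+M_+)$ it
gives
\[
M_\pm(z,x)=S(z,x)\mp\kappa(z)A(x), \qquad A(x)>0.
\]
Both $A$ and $S(z,\dott)$ are locally absolutely continuous, because
$M_\pm(z,\dott)$ are. Subtracting and adding the two equations \eqref{2.4},
and using $\kappa^2=E_0-z$, we obtain, for each $z\in\bbC_+$ and a.e.\ $x$,
\begin{align}
A'+AS+SA&=0, \label{4.3}\\
S'+S^2+(E_0-z)(A^2-I_m)&=Q-E_0I_m. \label{4.4}
\end{align}

Fix $z_1\ne z_2$ in $\bbC_+$ and put $D=S(z_1,\dott)-S(z_2,\dott)$. By
\eqref{4.3}, $AD+DA=0$ a.e. In an eigenbasis of $A(x)$, with eigenvalues
$a_j>0$, this reads $(a_j+a_k)D_{jk}(x)=0$. Hence $D=0$ a.e., and by
continuity $S(z_1,\dott)=S(z_2,\dott)$ everywhere.

Subtracting \eqref{4.4} at $z_2$ from \eqref{4.4} at $z_1$ now leaves
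$(z_2-z_1)(A^2-I_m)=0$ a.e. Since $A$ is continuous and positive definite,
$A=I_m$. Then \eqref{4.3} gives $S(z_1,\dott)=0$, and \eqref{4.4} gives
\eqref{4.2}. The last assertion follows by continuity.
\end{proof}

\begin{remark}\label{r4.3}
Comparing powers of $z$ in \eqref{4.1} is a standard device in the theory of
scalar finite-gap potentials; see \cite[Ch.~1]{GH03}. The sum and difference
of the matrix Riccati equations are used, in other variables, in
\cite[Sect.~2]{GS03}, and the resulting identities reappear in
\cite[Sect.~2]{BGMS03}. The unique solvability of \eqref{4.3} for $S$ is a
case of the fact that $g$ and $g'$ determine $M_\pm$, on which the
uniqueness theorem of Gesztesy, Kiselev, and Makarov \cite{GKM02} is based.
The point added here is to apply these identities \emph{before} $A$ is
known, so that they determine $A$ as well.
\end{remark}

\begin{remark}\label{r4.4}
The argument is local in $x$. If $\sigma(H)=[E_0,\infty)$ and the condition
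in Definition~\ref{d4.1} holds for all $x$ in some open interval, the same
proof gives $Q=E_0I_m$ a.e.\ on that interval.
\end{remark}

This completes the proof of the main theorem. The rest of the section
recovers its periodic corollary \cite[Corollary~4.9]{CGHL00}.

\begin{hypothesis}\label{h4.5}
Let $Q=Q^*\in L^1_{\loc}(\bbR)^{m\times m}$ have period $\omega>0$.
\end{hypothesis}

Fix $x\in\bbR$, and let $\Phi(z)$ be the $2m\times2m$ monodromy matrix,
which maps the data $\binom{\psi}{\psi'}$ of a solution of \eqref{2.1} at
$x$ to its data at $x+\omega$. It is entire in $z$, and constancy of the
Wronskian gives
\begin{equation}
\Phi(\lambda)^*J\Phi(\lambda)=J, \quad \lambda\in\bbR, \qquad
J=\begin{pmatrix}0&-I_m\\ I_m&0\end{pmatrix}. \label{4.5}
\end{equation}
We use the following standard facts of Floquet theory (cf.\
\cite[Sect.~12]{We87}, \cite{CK06}, and, for the direct integral method,
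\cite[Sect.~XIII.16]{RS78}). Hypothesis~\ref{h4.5} implies
Hypothesis~\ref{h2.1}. Let $\mu_1(\theta)\le\mu_2(\theta)\le\cdots$ be the
eigenvalues of \eqref{2.1} on $[x,x+\omega]$ under the condition that the
data at $x+\omega$ equal $e^{i\theta}$ times the data at $x$. The $\mu_n$
are continuous, piecewise analytic, and constant on no interval. Their
ranges cover $\sigma(H)$, and $H$ is unitarily equivalent to the direct sum
of the operators of multiplication by $\mu_n$ in $L^2([0,2\pi))$.

Consequently, the spectral multiplicity at a.e.\ $\lambda\in\sigma(H)$ is
the number of pairs $(n,\theta)$ with $\mu_n(\theta)=\lambda$, which equals
\begin{equation}
\sum_{|\rho|=1}\dim\ker\big(\Phi(\lambda)-\rho I_{2m}\big). \label{4.6}
\end{equation}

\begin{theorem}\label{t4.6}
Assume Hypothesis~\ref{h4.5} and let $H$ have uniform spectral multiplicity
$2m$. Then $Q$ is reflectionless.
\end{theorem}

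\begin{proof}
Fix $x$, and for $z\in\bbC_+$ normalize $\psi_\pm(z,x)=I_m$. Translation by
$\omega$ preserves the two solution spaces in Hypothesis~\ref{h2.1}, so
$\psi_\pm(z,\dott+\omega)=\psi_\pm(z,\dott)\rho_\pm(z)$ for some $m\times m$
matrices $\rho_\pm(z)$. Equivalently,
\begin{equation}
\Phi(z)V_\pm(z)=V_\pm(z)\rho_\pm(z), \qquad
V_\pm(z)=\begin{pmatrix}I_m\\ M_\pm(z,x)\end{pmatrix}. \label{4.7}
\end{equation}
By square integrability, the eigenvalues of $\rho_+(z)$ lie strictly inside
the unit circle and those of $\rho_-(z)$ strictly outside. Since $M_--M_+$
is invertible, so is the block matrix $(V_-\ V_+)$, and $\Phi(z)$ is similar
to $\rho_-(z)\oplus\rho_+(z)$.

Write $\nu(T)$ for the number of distinct eigenvalues of $T$, and let
$d=\max_{z\in\bbC}\nu(\Phi(z))$. By a Vandermonde factorization,
$\nu(\Phi(z))$ is the rank of the matrix
$(\tr(\Phi(z)^{j+k}))_{j,k=0}^{2m-1}$. Its entries are entire, so
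$\nu(\Phi(z))=d$ outside a discrete set. Also, $\pm M_\pm(\dott,x)$ and
$g(\dott,x)$ are analytic with positive imaginary part, so they have finite
normal limits a.e.\ (see \cite{GT00}). In view of \eqref{4.6}, a.e.\
$\lambda\in\sigma(H)$ therefore has three properties: these limits exist,
$\nu(\Phi(\lambda))=d$, and all eigenvalues of $\Phi(\lambda)$ have modulus
one.

Fix such a $\lambda$, and let symbols without arguments denote limits at
$\lambda+i0$. The limits $\rho_\pm$ exist by the upper block row of
\eqref{4.7}, and $M_--M_+$ is invertible by \eqref{2.3}. Thus
$\Phi(\lambda)$ is similar to $\rho_-\oplus\rho_+$. A sufficiently small
perturbation cannot decrease $\nu$, so for $z=\lambda+i\varepsilon$ with
$\varepsilon>0$ small,
\[
d=\nu(\rho_-\oplus\rho_+)\le\nu(\rho_-)+\nu(\rho_+)
\le\nu(\rho_-(z))+\nu(\rho_+(z))=\nu(\Phi(z))\le d.
\]
Equality holds throughout, so $\rho_-$ and $\rho_+$ have no common
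eigenvalue. As the eigenvalues of $\rho_-$ have modulus one,
$R=(\rho_-^*)^{-1}$ has the same eigenvalues as $\rho_-$.

Put $W=V_-^*JV_+=M_-^*-M_+$. By \eqref{4.5} and \eqref{4.7},
$W=\rho_-^*W\rho_+$, that is, $RW=W\rho_+$. If $p$ is the characteristic
polynomial of $\rho_+$, then $p(R)W=Wp(\rho_+)=0$ and $p(R)$ is invertible.
Hence $W=0$, and
\[
g=(M_+^*-M_+)^{-1}=iP, \qquad P=\tfrac12(\Im M_+)^{-1}.
\]
Here $P>0$, since $\Im M_+$ is nonnegative and invertible. The logarithm is
continuous at $iP$, and $\ln(iP)=\ln P+\frac{i\pi}{2}I_m$. Therefore
$\Xi(\lambda,x)=\frac12I_m$.
\end{proof}

Theorems~\ref{t4.2} and \ref{t4.6} together give the periodic result, first
proved for bounded $Q$ by Despr\'es \cite{De95}.

\begin{corollary}\label{c4.7}
Assume Hypothesis~\ref{h4.5}. If $\sigma(H)=[E_0,\infty)$ with uniform
spectral multiplicity $2m$, then $Q(x)=E_0I_m$ for a.e.\ $x\in\bbR$, and for
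every $x$ if $Q$ is continuous.
\end{corollary}

\begin{remark}\label{r4.8}
In \cite{CGHL00} the identity $M_+(\lambda+i0,x)=M_-(\lambda+i0,x)^*$ is
derived at every interior point of $\sigma(H)$ by continuing the Floquet
multipliers on a Riemann surface. We have proved it only almost everywhere,
which is all that Definition~\ref{d4.1} requires. For $m=1$ the multiplicity
assumption holds automatically, and Corollary~\ref{c4.7} is Borg's theorem.
Other proofs of that case can be found in \cite{Un61} and \cite{Ho65}.
\end{remark}

\end{document}
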